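\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\title{Equivariant formality by lifting the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Pomerleano proved that Hamiltonian actions of products of unitary groups on compact symplectic manifolds are equivariantly formal in every complex-oriented cohomology theory. We give a short proof of their theorem, including the module splitting and the statement for other groups. The main inputs are the Morse theory of the moment map and the Lazard--Quillen description of the complex cobordism ring. From these we obtain an equivariant lift of the cobordism class of the diagonal, and integration against this class gives the splitting in all theories at once. We use no pseudo-holomorphic curves, Morava theories or bundles of module spectra.
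\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$. For a $G$-space $M$ and a cohomology theory $\E^*$, write $M_G=EG\times_G M$ and $\E_G^*(M)=\E^*(M_G)$. Following Goresky, Kottwitz and MacPherson \cite{GKM}, one calls $M$ \emph{equivariantly formal} for $\E^*$ when all differentials $d_r$, $r\geq 2$, vanish in the Leray spectral sequence
\begin{equation}\label{eq:leray}
E_2^{s,t}=H^s(BG;\E^t(M))\Longrightarrow \E_G^{s+t}(M).
\end{equation}
Atiyah--Bott \cite{AB} and Kirwan \cite{Kirwan} showed that compact Hamiltonian $G$-manifolds have this property for rational cohomology. Their argument depends on the Atiyah--Bott lemma, which says that certain equivariant Euler classes are not zero divisors. Over $\Z$ the lemma is false: the character of weight $\ell$ of the circle has Euler class $\ell u$, which kills all $\ell$-torsion. Nevertheless, the following holds.

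\begin{thm}[Bai--Pomerleano {\cite[Theorem 1.2]{BP}}]\label{thm:main}
Let $G$ act in a Hamiltonian fashion on a closed symplectic manifold $(M,\omega)$, and let $\E^*$ be a complex-oriented cohomology theory.
\begin{enumerate}
\item If $G$ is a product of unitary groups, then \eqref{eq:leray} degenerates, and $\E_G^*(M)$ is isomorphic to $\E^*(BG\times M)$ as an $\E^*(BG)$-module.
\item If $G$ is arbitrary, $\E^*(pt)$ is an algebra over a field $\mathbf{k}$, and $H^*(BG;\mathbf{k})\to H^*(BT;\mathbf{k})$ is injective, then \eqref{eq:leray} degenerates.
\end{enumerate}
\end{thm}

For ordinary cohomology with coefficients in a commutative ring $R$, Part (1) gives $H_G^*(M;R)\cong H^*(BG;R)\otimes_R H^*(M;R)$.

We know of two earlier proofs. The one in \cite{BP} rests on the splitting theorem of Abouzaid--McLean--Smith \cite{AMS}, and thus on global Kuranishi charts for moduli spaces of pseudo-holomorphic curves. Pomerleano and Teleman \cite{PT} then found a topological proof, which is the closest to ours. They establish the Atiyah--Bott lemma for Morava $K$- and $E$-theories at all primes and heights. They transfer it to Brown--Peterson cohomology using Landweber's filtration theorem, and from there to complex cobordism $MU^*$. The splitting in Theorem \ref{thm:main} is then read off from an equivalence of bundles of $MU$-module spectra over $BG$ \cite[Theorem 1.4]{PT}.

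The purpose of this note is to give a proof that needs none of this machinery. We deduce Theorem \ref{thm:main} from a statement which looks much weaker.

\begin{prop}\label{prop:onto}
Let $G$ be a product of unitary groups and $M$ a closed Hamiltonian $G$-manifold. Then restriction to the fiber, $MU_G^*(M)\to MU^*(M)$, is surjective.
\end{prop}

Here the classical argument works, for an elementary reason. The cobordism of a fixed component is presented using only finitely many polynomial generators of $MU^*(pt)$. The coefficients of the $p$-series include generators of arbitrarily large degree modulo $p$, and these cannot be killed by the relations.

Proposition \ref{prop:onto} for $M$ does not directly lift classes in other theories, since these need not come from cobordism. We therefore apply it to $M\times M$, \emph{with $G$ acting on the first factor only}. This lifts the class of the diagonal to a class $\delta\in MU^*(M_G\times M)$. With $\pi:M_G\to BG$ the projection, the isomorphism of Theorem \ref{thm:main} is, for every $\E^*$,
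\begin{equation}\label{eq:Phi}
\Phi:\E^*(BG\times M)\longrightarrow \E^*(M_G),\qquad
\Phi(a)=\int_M(\pi\times\id)^*a\cdot\delta .
\end{equation}

\begin{rem}
The idea of rescuing the Atiyah--Bott lemma by a change of cohomology theory is that of \cite{PT}, with a precursor for $K$-theory in \cite{HL}. Our Lemma \ref{lem:euler} is a special case of \cite[Lemma 3.1]{PT}. Lemma \ref{lem:series} is a form of Landweber's theorem that $MU^*(B\Z/\ell)$ is flat \cite{Land70}, and the use of prime filtrations in cobordism also goes back to him \cite{Land73}. We prove both lemmas in full. Treating the diagonal as a universal class is familiar from the theory of correspondences \cite{Manin}, and here it takes the place of the module spectra of \cite{PT}. The deduction of Part (2) from Part (1) is the one in \cite{BP}. Our contribution is the short route through these ideas. It does not recover the results of \cite{BP} on general Hamiltonian fibrations, or those of \cite{PT} on Kirwan surjectivity.
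\end{rem}

\section{Splitting via complex cobordism}

\subsection{Euler classes}

A complex orientation of $\E^*$ gives a map of ring spectra $MU\to\E$, so classes in $\E^*$ can be multiplied by cobordism classes. We use freely the Thom isomorphism, the projective bundle theorem and Gysin maps. In particular, for a space $X$ with trivial action of $T=(S^1)^m$,
\[
MU_T^*(X)=MU^*(X)[\![u_1,\dots,u_m]\!]
\]
is the graded power series ring on the Euler classes of the coordinate characters. The character $t\mapsto t^\ell$ of $S^1$ has Euler class $[\ell](u)$, the $\ell$-series of the formal group law $+_{MU}$.

We recall the theorems of Lazard and Quillen; see \cite[Part II, \S\S7--8]{Adams}. The ring $L=MU^*(pt)$ is $\Z[x_1,x_2,\dots]$ with $|x_i|=-2i$, and the generators can be chosen so that
\[
u+_{MU}v\equiv u+v+\sum_{i\geq1}x_i\,\frac{(u+v)^{i+1}-u^{i+1}-v^{i+1}}{\nu_i}
\pmod{(x_1,x_2,\dots)^2}.
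\]
Here $\nu_i=p$ if $i+1$ is a power of a prime $p$, and $\nu_i=1$ otherwise. Induction on $\ell$ gives $[\ell](u)\equiv \ell u+\sum_i\nu_i^{-1}(\ell^{i+1}-\ell)x_iu^{i+1}$ modulo the same ideal. The coefficient of $u^{i+1}$ is homogeneous of degree $-2i$. So for $p$ prime and $i=p^h-1$ with $h\geq1$, the coefficient of $u^{i+1}$ in $[p](u)$ is
\begin{equation}\label{eq:coefficient}
(p^i-1)\,x_i+(\text{a polynomial in }x_1,\dots,x_{i-1}).
\end{equation}

\begin{lemma}\label{lem:series}
Let $X$ be a finite CW complex and $\ell\geq1$. Multiplication by $[\ell](u)$ is injective on $MU^*(X)[\![u]\!]$.
\end{lemma}

\begin{proof}
We prove this for all power series, homogeneous or not. The ring $L$ is the union of the Noetherian rings $L_n=\Z[x_1,\dots,x_n]$ and is free over each of them. Hence it is coherent, so that finitely presented $L$-modules are closed under kernels, cokernels and extensions. By induction on cells, $MU^*(X)$ is finitely presented. The entries of a presentation matrix lie in some $L_n$, and therefore $MU^*(X)\cong A\otimes_{L_n}L$ for a finitely generated $L_n$-module $A$.

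Like any finitely generated module over a Noetherian ring, $A$ has a finite filtration with quotients $L_n/\mathfrak p$, where $\mathfrak p$ is prime. Since $L$ is free over $L_n$, the module $MU^*(X)$ has a finite filtration whose quotients are the integral domains
\[
\Lambda=(L_n/\mathfrak p)[x_{n+1},x_{n+2},\dots].
\]
It suffices to prove injectivity on each $\Lambda[\![u]\!]$. This ring is again a domain, so we only need $[\ell](u)$ to be nonzero in it.

Let $p$ be a prime number. If $p\neq0$ in $\Lambda$, then $[p](u)$ has nonzero linear term. If $p=0$ in $\Lambda$, choose $i=p^h-1>n$. Then \eqref{eq:coefficient} is nonzero in $\Lambda$, because $x_i$ is one of the adjoined variables. Finally, $[\ell](u)$ is a composite of the series $[p](u)$ for the prime factors of $\ell$. Over a domain, a composite of nonzero series without constant term is nonzero, as one sees from the lowest-order terms.
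\end{proof}

\begin{lemma}\label{lem:euler}
Let $F$ be a closed connected manifold with trivial $T$-action, and let $N\to F$ be a $T$-equivariant complex vector bundle with no nonzero fixed vectors. Multiplication by the Euler class $e(N)$ is injective on $MU_T^*(F)$.
\end{lemma}

\begin{proof}
Let $V$ be the fiber of $N$ at a point $x$. It is a sum of nontrivial characters $\chi$. Each $\chi$ has the form $t_1^\ell$, $\ell\geq1$, in suitable coordinates on $T$, and then $e(\chi)=[\ell](u_1)$. Applying Lemma \ref{lem:series} to the coefficient of each monomial in $u_2,\dots,u_m$, we see that $e(\chi)$ acts injectively on $MU_T^*(F)$. Hence so does $e(V)=\prod e(\chi)$.

The series $\epsilon=e(V)-e(N)$ has coefficients in $J=\ker(MU^*(F)\to MU^*(x))$. Cover $F$ by $r$ open balls. Elements of $J$ vanish on every ball, so $J^r=0$ and $\epsilon^r=0$. If $e(N)a=0$, then $e(V)^ra=\epsilon^ra=0$, and so $a=0$.
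\end{proof}

\subsection{Equivariant lifts}

With Lemma \ref{lem:euler} in hand, we can follow Atiyah--Bott and Kirwan.

\begin{proof}[Proof of Proposition \ref{prop:onto}]
Suppose first that $G=T$. Let $\mu$ be the moment map, and let $\xi\in\mathfrak t$ generate a dense subgroup of $T$. Then $f=\langle\mu,\xi\rangle$ is an invariant Morse--Bott function with critical set $M^T$. The negative normal bundle $N_F$ of each component $F\subset M^T$ is a complex $T$-bundle with no nonzero fixed vectors \cite[\S2]{Atiyah}. Choose regular sublevel sets
\[
\emptyset=M_0\subset M_1\subset\dots\subset M_k=M
\]
so that each step crosses one critical value. By equivariant Morse theory \cite[\S4]{Wasserman}, $M_j$ deformation retracts equivariantly onto $M_{j-1}$ with the disc bundles of the $N_F$ attached along their boundaries. Here $F$ runs over the components at that critical value. The Thom isomorphism gives
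\begin{equation}\label{eq:thom}
MU_T^*(M_j,M_{j-1})\cong\bigoplus_F MU_T^{*-2\operatorname{rk}N_F}(F),
\end{equation}
compatibly with the corresponding nonequivariant isomorphism. Consider the following diagram, whose rows are exact in the middle:
\[
\begin{array}{ccccc}
MU_T^*(M_j,M_{j-1})&\xrightarrow{\ \alpha\ }&MU_T^*(M_j)&\xrightarrow{\ \beta\ }&MU_T^*(M_{j-1})\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
MU^*(M_j,M_{j-1})&\longrightarrow&MU^*(M_j)&\longrightarrow&MU^*(M_{j-1}).
\end{array}
\]
Under \eqref{eq:thom}, the map $\alpha$ followed by restriction to the components $F$ is multiplication by the classes $e(N_F)$. By Lemma \ref{lem:euler}, $\alpha$ is injective in all degrees, so the long exact sequence shows that $\beta$ is surjective. The left vertical map is surjective by \eqref{eq:thom}, because $T$ acts trivially on each $F$. The right vertical map is surjective by induction on $j$. A diagram chase shows that the middle one is surjective too. This proves the proposition for tori.

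Now let $G$ be a product of unitary groups and $T$ its diagonal torus. Then $M_T=EG\times_TM\to M_G$ is an iterated projective bundle. By the projective bundle theorem, $MU_T^*(M)$ is generated as an $MU_G^*(M)$-module by monomials in $u_1,\dots,u_m$. Each $u_i$ is pulled back from $BT$, so it vanishes on the fiber $M$. Thus $MU_G^*(M)$ and $MU_T^*(M)$ have the same image in $MU^*(M)$.
\end{proof}

\subsection{Proof of the theorem}

As $G$ is connected, we may assume that $M$ is connected, of dimension $2d$. A compatible almost complex structure gives a fundamental class $[M]\in MU_{2d}(M)$ and a diagonal class $[\Delta]=\Delta_!(1)\in MU^{2d}(M\times M)$. For a pair of spaces $(Y,Y')$, slant product with $[M]$ is the Gysin map
\[
\int_M:\E^*((Y,Y')\times M)\longrightarrow\E^{*-2d}(Y,Y').
\]
It is natural in the pair, commutes with coboundary maps, and is $\E^*(Y)$-linear. Integrating over the last factor of $Y\times M\times M$, we have
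\begin{equation}\label{eq:diagonal}
\int_M\pr_{13}^*a\cdot\pr_{23}^*[\Delta]=a\qquad\text{for all }a\in\E^*((Y,Y')\times M).
\end{equation}
Indeed, the integrand is $(\id\times\Delta)_!\,a$ by the projection formula, and $\pr_{12}\circ(\id\times\Delta)=\id$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (1):} Let $G$ act on $(M\times M,\omega\oplus\omega)$ through the first factor. This action is Hamiltonian, and its Borel construction is $M_G\times M$. Proposition \ref{prop:onto} provides a class $\delta\in MU^{2d}(M_G\times M)$ which restricts to $[\Delta]$ on the fiber. Define $\Phi$ by \eqref{eq:Phi}. It preserves degrees and is $\E^*(BG)$-linear.

Take $B=BG$ to be a product of infinite Grassmannians. Its Schubert cells are even-dimensional, and there are finitely many in each dimension. Let $B^s$ be the $s$-skeleton and put $P^s=\pi^{-1}(B^s)$. Restricting $\delta$, the same formula defines maps
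\[
\Phi:\E^*((B^s,B^{s'})\times M)\longrightarrow\E^*(P^s,P^{s'}),\qquad -1\leq s'\leq s,
\]
which commute with restrictions and coboundaries.

We claim that $\Phi$ is an isomorphism when $s'=s-1$. Lift the characteristic map of each $s$-cell to a map $c:D^s\to EG$. The maps
\[
\psi_c:D^s\times M\to M_G,\qquad (y,x)\mapsto[c(y),x],
\]
trivialize the bundle over the discs. By excision, both the source and the target of $\Phi$ are then identified with $\bigoplus_c\E^*((D^s,\partial D^s)\times M)$. Since $EG$ is contractible, $\psi_c$ is homotopic to the projection onto $M$ followed by the inclusion of the fiber. Hence $(\psi_c\times\id)^*\delta=\pr_{23}^*[\Delta]$. By \eqref{eq:diagonal}, $\Phi$ is the identity on each summand, which proves the claim.

By induction and the five lemma, $\Phi:\E^*(B^s\times M)\to\E^*(P^s)$ is an isomorphism for all $s$. It therefore induces isomorphisms on $\varprojlim$ and $\varprojlim^1$. The Milnor exact sequences show that $\Phi:\E^*(B\times M)\to\E_G^*(M)$ is an isomorphism. This is the required splitting.

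The same maps form an isomorphism of exact couples, so \eqref{eq:leray} is isomorphic to the spectral sequence of the trivial bundle $B\times M\to B$. The $E_1$ page of the latter is spanned by cross products $b\times a$, with $b\in MU^*(B^s,B^{s-1})$ and $a\in\E^*(M)$. The cobordism of every pair of skeleta is concentrated in even degrees. So $b$ extends to $(B^{s+r},B^{s-1})$ for every $r$, and $b\times a$ extends to $(B^{s+r},B^{s-1})\times M$. Thus all differentials vanish.

\smallskip
\emph{Part (2):} The bundle $M_T\to BT$ is the pullback of $M_G\to BG$, which gives a map of Leray spectral sequences. Both bases are simply connected and of finite type, and $\E^t(M)$ is a $\mathbf{k}$-vector space. On $E_2$ the map is therefore
\[
H^s(BG;\mathbf{k})\otimes_{\mathbf{k}}\E^t(M)\longrightarrow H^s(BT;\mathbf{k})\otimes_{\mathbf{k}}\E^t(M),
\]
which is injective by hypothesis. The spectral sequence for $T$ degenerates by Part (1). If $E_r=E_2$ for $G$, then this page injects into the $E_r$ page for $T$, and so $d_r=0$ for $G$ as well. Induction on $r\geq2$ completes the proof.
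\end{proof}

\begin{thebibliography}{GKM98}

\bibitem[Ada74]{Adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.

\bibitem[AMS21]{AMS}
M.~Abouzaid, M.~McLean and I.~Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

\bibitem[Ati82]{Atiyah}
M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[AB84]{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BP24]{BP}
S.~Bai and D.~Pomerleano, \emph{Equivariant formality in complex-oriented theories}, arXiv:2405.05821.

\bibitem[GKM98]{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[HL07]{HL}
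M.~Harada and G.~D. Landweber, \emph{Surjectivity for Hamiltonian $G$-spaces in $K$-theory}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6001--6025.

\bibitem[Kir84]{Kirwan}
F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[Lan70]{Land70}
P.~S. Landweber, \emph{Coherence, flatness and cobordism of classifying spaces}, Proc. Advanced Study Institute on Algebraic Topology (Aarhus, 1970), 256--269.

\bibitem[Lan73]{Land73}
P.~S. Landweber, \emph{Associated prime ideals and Hopf algebras}, J. Pure Appl. Algebra \textbf{3} (1973), 43--58.

\bibitem[Man68]{Manin}
Yu.~I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Math. USSR-Sb. \textbf{6} (1968), 439--470.

\bibitem[PT24]{PT}
D.~Pomerleano and C.~Teleman, \emph{Integral Kirwan surjectivity}, arXiv:2410.06197.

\bibitem[Was69]{Wasserman}
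A.~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
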